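# Exact Landau-Zener exponent of the disordered Thouless pump and how long the pump can be

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the periodically driven Rice-Mele ring with onsite disorder $W$. Earlier numerics suggested that this Thouless pump breaks down at a length growing as a power of the period $T$. A later heuristic theory predicted exponential growth, with a rate fitted to simulations. For every $W$ below the clean gap, we prove that the disorder-averaged interband transition probability is $e^{-\kappa(W)T+o(T)}$, and we give $\kappa(W)$ in closed form. We then prove that, for most periods, the charge pumped per cycle after infinitely many cycles tends to the Chern number on rings as long as $e^{(\kappa-\epsilon)T}$. This holds for every disorder realization. It rules out power-law scaling in the gapped regime.

---

In a Thouless pump [1], a slow cyclic modulation moves an integer charge along an insulating chain in every period. The integer is a Chern number, and in the adiabatic limit it survives any disorder that leaves the gap open [2]. At a finite period $T$ the protection is weaker. A sudden start reduces the charge of a clean pump by order $1/T^2$ [3], and with disorder the sustained current depends on whether the Floquet states extend around the ring [4].

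How long can a disordered pump be? Grabarits, Takács, Fulga and Asbóth [5] found numerically that pumping stops beyond a length $\zeta_F$. They proposed $\zeta_F\propto T^{\theta(W)}$, noted that an exponential law also fits at weak disorder, and asked for an analytical explanation. Vuina, Long, Crowley and Chandran [6] argued that $\zeta_F$ is the inverse of an exponentially small interband transition probability, dominated by Lifshitz-tail states. They used a parabolic two-level approximation, treated successive transitions as incoherent, and fitted the rate in their scaling analysis.

Rigorous adiabatic theory does not settle the question. It gives exact exponents for two levels [7,8] and exponential upper bounds for bands [9], but not the exponent of a random chain. Moreover, the sustained charge is an infinite-time quantity, and an arbitrarily weak coupling can mix resonant Floquet states completely [10].

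In this Letter we determine the exponent exactly, with matching upper and lower bounds. We also control the resonances, and show that the pump works up to the inverse transition *probability*. Simply comparing the transition *amplitude* with the level spacing would reach only the square root of this length. Complete proofs are in the Supplemental Material (SM).

*The model.* — On a ring with an even number $L$ of sites, the single-particle Hamiltonian is

$$
H(s)=-\sum_m\big[J+(-1)^m\tilde J\cos s\big]\big(|m\rangle\langle m+1|+\text{h.c.}\big)+\sum_m\big[V_m-(-1)^m\Delta\sin s\big]|m\rangle\langle m| ,
\tag{1}
$$

where $s=\omega t$ and $\omega=2\pi/T$. The $V_m$ are independent and uniform on $[-W/2,W/2]$. We call any potential with values in this interval *admissible*. The constants $J,\tilde J,\Delta$ are positive, and we assume

$$
\Delta^2>8\tilde J^2,\qquad \frac{\tilde J}{J}\le 1-\frac{4\tilde J^2}{\Delta^2},\qquad 0<W<W_c:=4\tilde J .
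\tag{2}
$$

Here $W_c$ is the smallest gap of the clean cycle. The values $J=1$, $\tilde J=1/2$, $\Delta=3/2$ of Refs. [5,6] satisfy the first two conditions and give $W_c=2$.

Let $G(s,s')$ be the propagator, $U=G(2\pi,0)$ the Floquet operator, and $\Pi(s)$ the projector onto the instantaneous lower band. If this band is filled at $t=0$, the sustained charge per cycle is

$$
Q=\sum_n Q_n\,\langle\psi_n|\Pi(0)|\psi_n\rangle ,
\tag{3}
$$

where $Q_n$ is the charge carried by the eigenstate $\psi_n$ of $U$. We orient the ring so that the Chern number is $+1$.

*The analytical method.* — Exponentially small transitions must be measured between dressed, or superadiabatic, bands [11]. We construct these by complex-time evolution, in the spirit of Refs. [7–9]. Define $y_*>0$ by

$$
\sinh^2y_*=\frac{W_c^2-W^2}{4\Delta^2-W_c^2}.
$$

We show that $\Pi(s)$ continues analytically to $s=\pm\pi/2+iy_*$ for every admissible potential. Evolving its range down to the real axis gives the dressed lower band at $s=\pm\pi/2$, a quarter cycle before and after the gap minimum. To compare the two, we evolve both to $s=0$. Thus $P_{\rm in}$ and $P_{\rm out}$ are the orthogonal projectors onto

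$$
\mathcal S(s_1)=G(0,s_1)\operatorname{Ran}\Pi(s_1)
\tag{4}
$$

for $s_1=-\pi/2+iy_*$ and $s_1=\pi/2+iy_*$, respectively. The transition probability per site for one passage through the minimum is

$$
\Gamma=\frac1L\operatorname{Tr}\big[(1-P_{\rm out})P_{\rm in}\big]=\frac1{2L}\|P_{\rm out}-P_{\rm in}\|_{\rm HS}^2 ,
\tag{5}
$$

where HS denotes the Hilbert-Schmidt norm. Small changes of the two starting points do not affect its exponent.

*Results.* — Both theorems involve the rate

$$
\boxed{\ \kappa(W)=\frac1\pi\int_W^{W_c}\operatorname{arsinh}\sqrt{\frac{W_c^2-v^2}{4\Delta^2-W_c^2}}\;dv\ }
\tag{6}
$$

**Theorem 1.** *Assume (2) and let $\epsilon>0$. For all sufficiently large $T$ and all even $L\ge T$, every admissible potential has $\Gamma\le e^{-(\kappa-\epsilon)T}$, while the disorder average satisfies $\mathbb E\,\Gamma\ge e^{-(\kappa+\epsilon)T}$.*

The lower bound comes from a long stretch with $V\approx W/2$ close to one with $V\approx-W/2$. The first raises the top of the lower band, and the second lowers the bottom of the upper band. These two edges meet at the complex time $s=iy_*$. The upper bound says that no other potential gives a smaller exponent. This requires a special estimate, because $H(s)$ is not normal at complex times.

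For the parameters of Ref. [5], $\kappa$ decreases from about $0.41$ at weak disorder to zero at $W=2$. Near the end point,

$$
\kappa(W)\simeq\frac{2}{3\pi}\sqrt{\frac{2\tilde J}{\Delta^2-4\tilde J^2}}\,(W_c-W)^{3/2}.
$$

The power $3/2$ agrees with the parabolic model of Ref. [6].

**Theorem 2.** *Assume (2) and let $\epsilon>0$. There are $C,c>0$ such that, for all sufficiently large $T_0$, all even $L\ge4$ and every admissible potential,*

$$
\int_{T_0}^{T_0+1}|Q-1|\,dT\le C\Big[\frac1{T_0}+e^{-cL}+\big(L\,e^{-(\kappa-\epsilon)T_0}\big)^{1/4}\Big].
\tag{7}
$$

No incoherence is assumed. As $T$ varies, the quasienergies of the two bands move in opposite directions, so the integral over $T$ controls their resonances.

*Thermodynamic limit.* — Let $L$ and $T_0$ diverge with $\limsup T_0^{-1}\ln L<\kappa(W)$. By Eq. (7) and Markov's inequality, $Q\to1$ outside a vanishing fraction of the periods in $[T_0,T_0+1]$.

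This includes $L=aT_0^\theta$ for all $a,\theta>0$. Hence, for $W<W_c$, a continuous scaling law $Q=F(L/T^\theta)$ can hold asymptotically only with $F\equiv1$.

Adapting the criterion of Ref. [5], let $\zeta_F(T_0)$ be the smallest even $L\ge T_0$ at which $Q$, averaged over disorder and over this window of periods, is at most $1/2$. Then

$$
\liminf_{T_0\to\infty}\frac{\ln\zeta_F(T_0)}{T_0}\ge\kappa(W).
\tag{8}
$$

Reference [5] also asks whether one Floquet state per band could carry the current. Since $|Q_n|\le CT/L$, at least $cL/T$ states contribute whenever $Q\approx1$.

*Discussion, conclusions.* — We have found the exact exponent of interband transitions in the gapped disordered pump, and proved that sustained pumping persists up to the corresponding length.

Three limitations should be stated. First, Eq. (8) is one-sided. Together with Theorem 1, the picture of Ref. [6] predicts equality, but we have not proved that pumping stops beyond this length.

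Second, the results require $W<W_c$. Above this value, rare regions close the gap of a long chain. The data at $W=2.5$ in Ref. [5] lie in that regime, and our theorems do not apply to them.

Third, the statements are asymptotic. The optimal regions are rare, so the $o(T)$ term may be substantial at the periods simulated so far.

---

# Supplemental Material

We write $s=x+iy$, $\mu=2\tilde J$, $w=W/2$, and

$$
E(y)=\sqrt{\mu^2\cosh^2y-\Delta^2\sinh^2y}.
$$

This function decreases from $\mu$ to $0$ on an interval $[0,y_0]$, and $E''<0$. Define $y(w)$ by $E(y(w))=w$, so that $y(w)=y_*$, and set

$$
S(w)=2\int_0^{y(w)}[E(y)-w]\,dy .
$$

Integrating over energy instead of $y$ gives $S=\pi\kappa$. Thus $e^{-2S/\omega}=e^{-\kappa T}$.

Constants $C,c>0$ and all error terms are uniform in $T$, $L$ and the potential. The number $\epsilon>0$ is arbitrarily small and may change from line to line.

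## I. The gap at complex times

**Lemma.** *There is $c_0>0$ with the following property. Let $|y|\le y_0$ and let $V$ be real with $\|V\|\le\mu$, on a ring or on the infinite chain. Then $H(s)-z$ is invertible whenever*

$$
\|V-\operatorname{Re}z\|^2<E(y)^2+c_0\big[\sin^2x+(\operatorname{Im}z)^2\big].
\tag{S1}
$$

*The inverse is uniformly bounded if (S1) holds with a fixed margin.*

*Proof.* The clean Bloch Hamiltonian is

$$
h=X\sigma_x+b\cos s\,\sigma_y+\Delta\sin s\,\sigma_z,\qquad X=2J\cos\tfrac k2,\quad b=\mu\sin\tfrac k2,
$$

where $\sigma_z$ is the sublattice sign. Write $b\cos s=p+i\beta$, $\Delta\sin s=q+ig$ and $\eta=\operatorname{Im}z$. Split

$$
H-z=(h-ig\sigma_z-i\eta)+(V-\operatorname{Re}z+ig\sigma_z).
$$

The second term is diagonal in position, with squared norm $\|V-\operatorname{Re}z\|^2+g^2$.

The first term is diagonal in $k$. Apply it to a unit spinor with Bloch vector $n$. With $R=\sqrt{X^2+q^2}$, the squared norm of the result is

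$$
\begin{aligned}
&p^2+\beta^2+R^2+2\beta(qn_x-Xn_z)-2\eta\beta n_y+\eta^2\\
&\qquad\ge p^2+\Big(R-|\beta|\sqrt{1-n_y^2}\Big)^2+(\eta-\beta n_y)^2 .
\end{aligned}
\tag{S2}
$$

Put $\rho=\mu^2/\Delta^2$ and $a=\mu|\sin x\sinh y|$. Since $|\tanh y|\le\mu/\Delta$, we have $|\beta|\le a\le\rho|q|$ and $\cosh^2y\le1/(1-\rho)$. Using $2|q|R\le2q^2+X^2$, the middle term of (S2) is at least

$$
(R-a)^2\ge(|q|-a)^2+(1-\rho)X^2\ge(\Delta^2-\mu^2)\sin^2x+(1-\rho)X^2 .
$$

The second condition in (2) gives

$$
p^2-g^2=\cos^2x\,\big[E^2-(\tilde J/J)^2X^2\cosh^2y\big]\ge E^2\cos^2x-(1-\rho)X^2 .
$$

As $E\le\mu$, expression (S2) is therefore at least

$$
g^2+E^2+(\Delta^2-2\mu^2)\sin^2x+(\eta-\beta n_y)^2 .
$$

Now $\Delta^2>2\mu^2$ and $|\beta|\le C|\sin x|$, so the last two terms are together at least $c_0(\sin^2x+\eta^2)$. A Neumann series completes the proof. ∎

For $\|V\|\le w$, the strip $|\operatorname{Re}z|<\gamma_w(s)$ is thus free of spectrum, where

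$$
\gamma_w(s)=\sqrt{E(y)^2+c_0\sin^2x}-w .
$$

In the region $\gamma_w>0$, the Riesz projector for $\operatorname{Re}z<0$ continues $\Pi(s)$ analytically. It is uniformly bounded on compact subsets.

## II. Complex-time evolution and the upper bound on $\Gamma$

### A. Three estimates

We need three facts from the theory of exponential dichotomies [12]. We include their short proofs.

**(a) Freezing.** Let $A(\xi)$ be bounded and Lipschitz on a bounded interval, and let $\alpha(\xi)$ be continuous. Suppose that, for each $\epsilon$, the resolvent of $A(\xi)$ is bounded on $\operatorname{Re}z\ge\alpha(\xi)+\epsilon$. Then the forward propagator of $\omega\,\partial_\xi\psi=[A+o(1)]\psi$ has norm at most $C\exp[\omega^{-1}\int(\alpha+\epsilon)d\xi]$ as $\omega\to0$.

Indeed, a contour integral gives $\|e^{tA}\|\le Ce^{(\alpha+\epsilon)t}$. Fix $t_0$ with $C\le e^{\epsilon t_0}$. On each step of length $\omega t_0$ the propagator is $e^{t_0A(\xi)}+o(1)$, and we multiply these bounds.

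**(b) Invariant graphs.** Consider

$$
i\omega\,\partial_s\begin{pmatrix}\psi_-\\ \psi_+\end{pmatrix}=\begin{pmatrix}H_-&F_{-+}\\F_{+-}&H_+\end{pmatrix}\begin{pmatrix}\psi_-\\ \psi_+\end{pmatrix}.
\tag{S3}
$$

The graph $\psi_+=Z\psi_-$ follows the flow if

$$
i\omega Z'=H_+Z-ZH_-+F_{+-}-ZF_{-+}Z .
$$

Let $Z(s;s_1)$ be the solution that vanishes at $s_1$. Let $G_\pm$ be the propagators of $H_\pm$, and put $k(s,s')=\|G_+(s,s')\|\,\|G_-(s',s)\|$. Along a path starting at $s_1$, define

$$
\vartheta=\sup\|F\|\cdot\sup_s\ \omega^{-1}\!\int_{s_1}^sk(s,s')\,|ds'| .
$$

Duhamel's formula gives $\|Z\|\le\vartheta(1+\sup\|Z\|^2)$. Hence $\|Z\|\le2\vartheta$ if $\vartheta\le1/4$. If $k$ is bounded and $\vartheta=o(1)$, the same argument keeps $o(1)$ initial data $o(1)$.

Subtracting the equations of two solutions gives

$$
(Z-Z^\circ)(s)=\tilde G_+(s,s')\,(Z-Z^\circ)(s')\,\tilde G_-(s',s),
\tag{S4}
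$$

where $\tilde G_\pm$ are generated by $H_+-ZF_{-+}$ and $H_-+F_{-+}Z^\circ$. In particular,

$$
\partial_{s_1}Z(s;s_1)=\frac i\omega\,\tilde G_+(s,s_1)F_{+-}(s_1)\tilde G_-(s_1,s).
\tag{S5}
$$

**(c) A dominant level.** Suppose a block has the form $\operatorname{diag}(e,H_{\rm rest})+O(\varrho)$, with $e$ a scalar and $\varrho=o(1)$. Suppose also that, by (a), the propagator of $H_{\rm rest}-e$ decays along the path as $\exp(-c|s-s'|/\omega)$. Then the propagator of the block is

$$
\exp\Big[-\frac i\omega\int_{s'}^se+O\Big(\frac{\varrho|s-s'|}\omega\Big)\Big]\Big[\operatorname{diag}(1,0)+O(\varrho)+O\big(e^{-c|s-s'|/\omega}\big)\Big].
$$

To see this, apply (b) with the single level in the role of $\psi_-$. Then $Z=O(\varrho)$, and $\psi_+-Z\psi_-$ decays exponentially relative to that level. Insert this into the scalar equation for $\psi_-$. By transposition, the analogous formula holds for the inverse propagator of a block whose other levels all grow faster.

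### B. Upper bound in Theorem 1

Use Kato's frame [13], defined by $\mathcal K'=[\Pi',\Pi]\mathcal K$ and $\mathcal K(0)=1$. It is unitary on the real axis and brings the Schrödinger equation to the form (S3), with $F=O(\omega)$.

On the vertical path from $s_1=x+iy$ down to $x$, fact (a) gives $k\le C\exp[-2\omega^{-1}\int(\gamma_w-\epsilon)]$. By (b), $Z(x;s_1)=O(\omega)$. The further evolution from $x$ to $0$ is unitary. Hence, by (S5) and (a), the orthogonal projector $P[s_1]$ onto $\mathcal S(s_1)$ satisfies

$$
\|dP[s_1]\|\le Ce^{-(\mathcal A_w(s_1)-\epsilon)/\omega}|ds_1|,\qquad \mathcal A_w(x+iy)=2\int_0^y\gamma_w(x+iy')\,dy' .
\tag{S6}
$$

Join $-\pi/2+iy_*$ to $\pi/2+iy_*$ by two short vertical segments and a horizontal one just below $y_*$. On this path $\gamma_w\ge c$ and $\mathcal A_w\ge S-\epsilon$. Therefore

$$
\|P_{\rm out}-P_{\rm in}\|\le e^{-(S-\epsilon)/\omega},
$$

which proves the upper bound.

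Near the two end points $\mathcal A_w\ge S+c$. Moving them slightly thus changes $P_{\rm in}$ and $P_{\rm out}$ by exponentially less than $e^{-S/\omega}$.

## III. Two wells and the lower bound on $\Gamma$

We first compute the transition amplitude for two wells slightly deeper than the disorder allows. Their extra depth makes them dominate any admissible surroundings. Analyticity in the potential then transfers the estimate to admissible potentials.

Fix $w_1\in(w,\mu)$ with $w_1^2<w^2+c_0$.

### A. One well

Let $H_A(s)$ be the infinite chain with $V=w_1$ on $\ell$ consecutive unit cells and $V=0$ elsewhere. Inside the well, momentum $\pi+q$ corresponds to

$$
(z-w_1)^2=E_\pi^2+v^2\sin^2\tfrac q2,\qquad E_\pi^2=\mu^2\cos^2s+\Delta^2\sin^2s,\quad v^2=4J^2-\mu^2\cos^2s .
$$

On the segment $I=[0,iy(w_1)]$ we have $E_\pi=E(y)$. By (2), $v^2>0$ there and both hoppings are nonzero.

Take $s$ near $I$ and $z$ near $w_1-E_\pi$, which lies in the clean gap. Let $u_L,u_R$ be the boundary data of the outside solutions that decay to the left and to the right. Let $\mathsf T$ be minus the cell transfer matrix inside the well, so that $\det\mathsf T=1$ and $\operatorname{tr}\mathsf T=2\cos q$. The eigenvalue condition $\det(u_R,\mathsf T^\ell u_L)=0$ reads

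$$
\det(u_R,u_L)\cos q\ell+\det\big(u_R,(\mathsf T-\cos q)u_L\big)\frac{\sin q\ell}{\sin q}=0 .
\tag{S7}
$$

The second determinant does not vanish for $q=0$ and $s\in I$. At such a point $\mathsf T-1$ is nilpotent, and it is nonzero because $\partial_z\operatorname{tr}\mathsf T\ne0$. So the determinant vanishes only if $u_L$ or $u_R$ is the band-edge vector.

The band-edge vector has equal moduli on the two sublattices. Indeed, it is an eigenvector of $\mu\cosh y\,\sigma_y+i\Delta\sinh y\,\sigma_z$ with real eigenvalue. A decaying solution cannot have this property. It would then be invariant, up to a phase, under the symmetry $\psi_m\mapsto\overline{\psi_{1-m}}$, and would decay at both ends of the clean chain.

For large $\ell$, the small roots of (S7) are therefore simple and equal to $\pm q_j$, where

$$
q_j=\frac{\pi j}{\ell}\big[1+O(1/\ell)\big],\qquad j\ge1 .
$$

The root $q_1$ gives a simple eigenvalue $-e(s)$, with

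$$
e(s)=E_\pi(s)-w_1+O(\ell^{-2})
$$

analytic in a neighborhood of $I$ independent of $\ell$. Reflecting the well and conjugating gives $e(-\bar s)=\overline{e(s)}$.

Thus $e$ is real on the imaginary axis. It is positive up to a simple zero at $s_c=iy_c$, where $y_c=y(w_1)+O(\ell^{-2})$. Since $\operatorname{Re}e$ is harmonic and even in $x$, and $E''<0$,

$$
\operatorname{Re}e(x+iy)\ge e(iy)+cx^2\quad\text{on}\quad\Omega=\{|x|\le\ell^{-3/4},\ 0\le y\le y_c\}.
\tag{S8}
$$

For $s\in\Omega$ and large $\ell$, the eigenvalue $-e(s)$ is the only spectrum of $H_A(s)$ in the strip

$$
|\operatorname{Re}z|\le\operatorname{Re}e(s)+c\ell^{-2}.
\tag{S9}
$$

To check this, note that the strip lies in the clean gap, so it contains only eigenvalues. The Lemma forces any such eigenvalue to satisfy $z=w_1-E(y)+o(1)$ as $\ell\to\infty$. It therefore comes from a small root $q_j$. The roots with $j\ge2$ give eigenvalues outside the strip, because $v^2/E_\pi$ is close to a positive number.

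Define

$$
S_c=2\int_0^{y_c}e(iy)\,dy=S(w_1)+O(\ell^{-2}).
$$

For $\ell^{-3/4}\le|x|\le\pi/2$ we have $\gamma_{w_1}\ge E(y)-w_1+c\ell^{-3/2}$. We can therefore fix $\ell$ so large that $y_c<y_*$, $S_c<S(w)$, and

$$
\gamma_{w_1}(x+iy_c)>0,\qquad\mathcal A_{w_1}(x+iy_c)>S_c\qquad(\ell^{-3/4}\le|x|\le\pi/2).
\tag{S10}
$$

Constants may now depend on $\ell$, and $o(1)$ again refers to $T\to\infty$.

### B. Two wells in arbitrary surroundings

A well with $V=-w_1$ has a Hamiltonian $H_B$ unitarily equivalent to $-H_A$, by bond reflection and the sign change $(-1)^m$. It has the eigenvalue $+e(s)$.

Normalize the two eigenvectors $\varphi_A,\varphi_B$ with the bilinear product $(\cdot,\cdot)$, for which $H(s)$ is symmetric. Outside their wells they decay by the same factor $\lambda(s)$ per cell, with $0<|\lambda|<1$. Choose an integer $d=O(\ln T)$ such that

$$
|\lambda(s_c)|^d\asymp\omega^{9/10}.
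$$

Place the wells $d$ cells apart, and add $\lceil\ln^2T\rceil$ cells on each outer side. Set $V=0$ on all these cells outside the wells. This defines a potential $V^\star=V_A+V_B$ on an interval $\Lambda$ of $N=O(\ln^2T)$ sites. The rest of the ring carries any admissible potential.

With the wells removed, the Lemma bounds the resolvent in the strip (S9), since $w<w_1$. By the Combes-Thomas estimate [14], its matrix elements decay exponentially with distance. Its restriction to the $4\ell$ well sites therefore converges to the direct sum of the two clean restrictions.

The wells are a perturbation of fixed rank. Hurwitz's theorem, applied to its determinant, shows that the ring has exactly two eigenvalues in the strip, equal to $\pm e+o(1)$. The resolvent is bounded away from them.

Let $\Pi_0$ be their joint Riesz projector. Set $a=\Pi_0\varphi_A$ and $b=\Pi_0\varphi_B$, with $\varphi_{A,B}$ cut off to $\Lambda$. Up to errors smaller than any power of $\omega$,

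$$
(H+e)\varphi_A=V_B\varphi_A=O(|\lambda|^d),
$$

and similarly for $B$. Hence $a-\varphi_A$ and $b-\varphi_B$ are $O(|\lambda|^d)$, and $(a,b)=O(d|\lambda|^d)$. Taking products with $a$ and $b$ gives

$$
Ha=-e\,a+\chi\lambda^d\,b+O(d|\lambda|^{2d}),\qquad\chi\lambda^d=(\varphi_B,V_B\varphi_A),
$$

and an analogous formula for $Hb$.

The analytic function $\chi$ does not depend on $d$, and $\chi(s_c)\ne0$. Indeed, at $e=0$ summation by parts turns $(\varphi_B,V_B\varphi_A)$ into the Wronskian of the decaying and the growing solution between the wells.

Use $a,b$ as basis vectors, and Kato frames for the remaining spectrum to the left and right of the strip. On $\Omega$ we obtain (S3) with $F=O(\omega+|\lambda|^d)$ and

$$
H_-\simeq\operatorname{diag}(-e,H_<),\qquad H_+\simeq\operatorname{diag}(e,H_>),\qquad F_{+-}\simeq\chi\lambda^d|b\rangle\langle a| .
\tag{S11}
$$

Here $\simeq$ allows an error $O(\omega+d|\lambda|^{2d})$, and $|b\rangle\langle a|$ is a matrix unit in this frame. In the next subsection, $Z$ refers to this frame.

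### C. The saddle point

Move the starting point in (4) from $-\pi/2+iy_*$ down to height $y_c$, then horizontally, then up to $\pi/2+iy_*$. Fix a small $r>0$.

First we discard the part of this path with $|x|\ge r$.

- Outside $\Omega$, use (S6) and (S10).
- At the two upper corners of $\Omega$, $\operatorname{Ran}\Pi$ differs from the minus block of (S11) by $o(1)$. Equation (S4) bounds the effect of switching from one to the other.
- On the top edge of $\Omega$, use (S5) along vertical paths.

In the last two cases the exponent is $2\int_0^{y_c}\operatorname{Re}e\,dy\ge S_c+cx^2$, by (S8). Thus, up to $O(e^{-(S_c+c')/\omega})$ with $c'=c'(r)>0$, the ranges of $P_{\rm in}$ and $P_{\rm out}$ are the graphs of $Z(0;s_c-r)$ and $Z(0;s_c+r)$.

Next we compare these two solutions at $s_2=s_c-ir'$. We choose $r'$ small and then $r\ll r'$, both independent of $T$. Use straight paths from $s_1=s_c+x$, $|x|\le r$, to $s_2$. They are steep enough for (c) to apply to both blocks, and $|\lambda|^d\le\omega^{4/5}$ on them.

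Near the crossing, $e(s)=i\alpha(s-s_c)+O(|s-s_c|^2)$ with $\alpha>0$. Parametrizing a path linearly by $\xi\in[0,1]$ gives

$$
\operatorname{Re}\big(i\,e\,\partial_\xi s\big)\ge\tfrac12\alpha\big[x^2(1-\xi)+r'^2\xi\big].
$$

By (c), $k\le C|\exp(-2i\omega^{-1}\int e)|$, so $\omega^{-1}\int k=O(\omega^{-1/2})$. Then (b) gives $Z=O(\omega^{3/10})$, and hence $\|Z\|\|F\|=o(\omega)$.

Fact (c) therefore applies to $\tilde G_\pm$ with $\varrho=O(\omega)$. Equation (S5) becomes

$$
\partial_xZ(s_2;s_c+x)=\frac i\omega\,\mathcal N\,e^{-[\alpha x^2+O(x^3)]/\omega+O(r')}\Big[\chi\lambda^d\big(|b\rangle\langle a|+o(1)\big)+O(\omega)\Big].
$$

Here $\mathcal N=\exp[-2\omega^{-1}\int_{y_c-r'}^{y_c}e(iy)dy]$, and $\chi\lambda^d$ is evaluated at $s_c+x$.

The factor $e^{O(r')}$ is close to $1$, and $\lambda(s_c+x)^d=\lambda(s_c)^de^{O(d|x|)}$. Laplace's method gives

$$
Z(s_2;s_c+r)-Z(s_2;s_c-r)=c_T\,\omega^{2/5}\mathcal N\big[|b\rangle\langle a|+o(1)\big],\qquad|c_T|\asymp1 .
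$$

Finally, carry this difference down the imaginary axis using (S4). Both solutions remain $o(1)$ by (b), and (c) applies with $\varrho=o(1)$. At $s=0$ the difference equals $e^{-(S_c+o(1))/\omega}[|b\rangle\langle a|+o(1)]$, up to a phase.

Since $a=\varphi_A+o(1)$ and $S_c<S(w)$, we conclude that for large $T$, in every admissible environment,

$$
\|f(V^\star)\|_{\rm HS}\ge e^{-S(w)/\omega},\qquad f:=(P_{\rm out}-P_{\rm in})1_\Lambda .
\tag{S12}
$$

### D. Return to admissible potentials

Fix the environment and regard $f$ as a function of the $N$ potentials in $\Lambda$.

On the segments from $\pm\pi/2$ to $\pm\pi/2+iy_*$, we have $\gamma_w\ge c$. The resolvent bounds there survive a complex change of $V$ with small, fixed supremum norm. By (b), each dressed band at $\pm\pi/2$ remains an analytic $O(\omega)$ graph over $\operatorname{Ran}\Pi$.

Its orthogonal projector has a bounded analytic continuation: project onto the band at $V$, along the orthogonal complement of the band at $\bar V$. Evolution to $s=0$ costs at most $e^{CT}$.

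So $f$ is analytic, with $\|f\|_{\rm HS}\le e^{CT}$, on a product of ellipses with foci $\pm w$ and semiaxis sum $\rho_0w$. Neither $\rho_0>1$ nor this $C$ depends on $w_1$.

Expand $f=\sum_{\mathbf n}f_{\mathbf n}p_{\mathbf n}$ in products of Legendre polynomials that are orthonormal for the disorder measure. Put $\|f\|_2^2=\mathbb E_\Lambda\|f\|_{\rm HS}^2$. Parseval's identity and the classical Legendre estimates [15], applied in each variable, give

$$
\|f_{\mathbf n}\|_{\rm HS}\le\min\big\{\|f\|_2,\ C^Ne^{CT}\rho_0^{-|\mathbf n|}\big\},\qquad|p_{\mathbf n}(V^\star)|\le\prod_j\sqrt{2n_j+1}\,\rho_1^{\,n_j},
$$

where $\rho_1=\big(w_1+\sqrt{w_1^2-w^2}\big)/w$.

Given $\nu\in(0,1)$, choose $w_1$ so close to $w$ that $\rho_1<\rho_0^\nu$. Bound the minimum by the geometric mean with weights $1-\nu$ and $\nu$, and sum over $\mathbf n$:

$$
\|f(V^\star)\|_{\rm HS}\le C_\nu^N\,e^{C\nu T}\,\|f\|_2^{1-\nu}.
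$$

Now $N=o(T)$ and $\nu$ is arbitrary. Hence (S12) implies $\|f\|_2\ge e^{-(S+\epsilon)/\omega}$ for every environment.

Finally, average over the environment. Invariance under cell translations and Eq. (5) give $\mathbb E\|f\|_{\rm HS}^2=2N\,\mathbb E\Gamma$. This completes the proof of Theorem 1. ∎

## IV. Floquet states and the pumped charge

Fix an admissible potential, and put

$$
\delta=e^{-(\kappa-\epsilon)T_0/2},\qquad p_n=\langle\psi_n|P_{\rm in}|\psi_n\rangle,\qquad M=\frac1L\sum_np_n(1-p_n).
$$

The number $M$ measures how strongly the Floquet states mix the two bands. All integrals over $T$ run over $[T_0,T_0+1]$. We first show that

$$
\int M\,dT\le CT_0^3\sqrt L\,\delta .
\tag{S13}
$$

We may assume $L\delta^2\le1$, since otherwise this is trivial.

### A. Averaging over the period

The estimates of Sec. II also hold for complex $T$ within distance $1$ of the integration interval. On vertical paths, $\operatorname{Im}T$ adds an $O(\omega)$ perturbation to the generator. On real segments of bounded length, the propagators stay bounded.

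Hence $\mathcal S(-\pi/2+iy_*)$ is the graph of an analytic $Z(T)=O(\omega)$ over $\operatorname{Ran}\Pi(0)$. Periodicity gives $\mathcal S(s_1\pm2\pi)=U^{\mp1}\mathcal S(s_1)$. By (S6), this graph is invariant under $U^{\pm1}$ up to $O(\delta)$.

Set

$$
Y=Z(T)-Z(\bar T)^\dagger,\qquad\mathcal W=(1+Y)(1-Y^2)^{-1/2},\qquad\tilde U=\mathcal W^{-1}U\mathcal W .
$$

These operators are analytic in $T$. For real $T$, $\mathcal W$ is unitary and $\mathcal W\Pi(0)\mathcal W^\dagger=P_{\rm in}$. The approximate invariance and the identity $\tilde U(T)^{-1}=\tilde U(\bar T)^\dagger$ show that both off-diagonal blocks of $\tilde U$ are $O(\delta)$.

With $\Sigma=1-2\Pi(0)$, define

$$
K=\tfrac12\ln(\Sigma\tilde U^{-1}\Sigma\tilde U),\qquad U_0=\tilde Ue^{-K}.
$$

Then $K=O(\delta)$ anticommutes with $\Sigma$, and $U_0=U_-\oplus U_+$ commutes with it. For real $T$, $K$ is anti-Hermitian and $U_0$ is unitary. Cauchy's estimates bound the $T$ derivatives of all these operators.

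For real $T$,

$$
iU^{-1}\partial_TU=\frac1{2\pi}\int_0^{2\pi}G(0,s)H(s)G(s,0)\,ds ,
$$

and Sec. II gives $G(s,0)\Pi(0)G(0,s)=\Pi(s)+O(\omega)$. Since $\mathcal W-1$ and $\partial_T\mathcal W$ are $O(\omega)$, the operators $\mathcal E=i\tilde U^{-1}\partial_T\tilde U$ and $\mathcal E_0=iU_0^{-1}\partial_TU_0$ satisfy

$$
\mathcal E=\mathcal E_0+O(\delta),\qquad[\Sigma,\mathcal E_0]=0,\qquad\Sigma\mathcal E_0\ge g_0:=(\mu-w)/2 .
\tag{S14}
$$

Now $U_0(T+i\tau)=U_0(T)[1+\tau\mathcal E_0+O(\tau^2)]$. Hence $\|U_-\|$ and $\|U_+^{-1}\|$ are at most $e^{-c\tau}$ for $0\le\tau\le\tau_0$, with $\tau_0$ fixed. Deforming the integral onto the other three sides of a rectangle of height $\tau_0$ gives

$$
\Big|\int\operatorname{Tr}\big(K_{-+}U_+^{-n}K_{+-}U_-^n\big)\,dT\Big|\le\frac{CL\delta^2}{1+n},\qquad n\ge0 .
$$

Let $e^{-i\alpha_j}$ and $e^{-i\beta_l}$ be the eigenvalues of $U_+$ and $U_-$. Up to sign, the integrals above are the Fourier coefficients of the positive measure $\int dT\sum_{jl}|K_{jl}|^2\delta_{\alpha_j-\beta_l}$ on the circle.

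Testing against a Fejér kernel bounds its mass on $[-r,r]$ by $CL\delta^2r\ln(2/r)$ for $r\le1$. A dyadic sum then gives, for small $\eta$,

$$
\int dT\sum_{jl}\frac{|K_{jl}|^2}{|\sin\frac{\alpha_j-\beta_l}2|+\eta}\le CL\delta^2\ln^2\frac1\eta .
\tag{S15}
$$

### B. Shifts of the levels

Let $a_n$ and $a_n^0$ be the ordered eigenvalues of the Hermitian parts $A=\operatorname{Re}\tilde U$ and $A_0=\operatorname{Re}U_0$. We have $A=A_0+B+O(\delta^2)$, where $B=(U_0K-KU_0^\dagger)/2$ is off-diagonal. With $s^\pm_{jl}=|\sin\frac{\alpha_j\pm\beta_l}2|$,

$$
|B_{jl}|=s^+_{jl}|K_{jl}|,\qquad|\cos\alpha_j-\cos\beta_l|=2s^+_{jl}s^-_{jl}.
$$

For real $u$ outside the spectrum of $A_0$, the matrix $A_0+B-u$ is congruent to $\operatorname{sgn}(A_0-u)+B_u$, where

$$
B_u=|A_0-u|^{-1/2}B\,|A_0-u|^{-1/2}.
$$

The numbers of eigenvalues of $A_0+B$ and of $A_0$ below $u$ therefore differ by at most the number of eigenvalues of $B_u$ of modulus at least one. That number is at most $\|B_u\|_{\rm HS}^2$.

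Integrating the absolute difference of the two counts over $u$ gives the total shift of the ordered eigenvalues. Values of $u$ within $\eta$ of the spectrum of $A_0$ contribute at most $2L^2\eta$. The remaining values contribute at most

$$
C\ln\frac1\eta\,\sum_{jl}\frac{(s^+_{jl})^2|K_{jl}|^2}{s^+_{jl}s^-_{jl}+\eta}\le C\ln\frac1\eta\,\sum_{jl}\frac{|K_{jl}|^2}{s^-_{jl}+\eta}.
$$

Take $\eta=\delta^2/L$, so that $\ln(1/\eta)\le CT_0$. By (S15), the shifts $D_n=a_n-a_n^0$ obey

$$
\sum_n\int|D_n|\,dT\le CT_0^3L\delta^2 .
\tag{S16}
$$

### C. From shifts to velocities and mixing

The sum of the $n$ lowest eigenvalues of $A(T)$ is the minimum of $\operatorname{Tr}(PA)$ over projectors $P$ of rank $n$. Its slope is $O(L)$, and it becomes concave after subtracting $CL(T-T_0)^2$. Its derivative thus has total variation $O(L)$. Taking differences, and arguing likewise for $A_0$, we get $\operatorname{Var}(D_n')\le CL$.

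On an interval of length $h$, compare $D_n'$ with its average against a tent function, and integrate by parts. This gives

$$
\int|D_n'|\le\frac4h\int|D_n|+h\operatorname{Var}(D_n').
$$

Sum over $n$ and over a partition with $1/h=\lceil\sqrt L/\delta\rceil$. By (S16),

$$
\sum_n\int|D_n'|\,dT\le CT_0^3L^{3/2}\delta .
\tag{S17}
$$

Except at isolated periods, degeneracies of an analytic Hermitian family are permanent [13]. The Hellmann-Feynman formula then holds in any eigenbasis. If $e^{-i\varepsilon_n}$ are the eigenvalues of $\tilde U$, and $\langle\cdot\rangle_n$ the expectations in its eigenvectors,

$$
\sum_n|\partial_Ta_n|=\sum_n|\sin\varepsilon_n|\,|\langle\mathcal E\rangle_n|,\qquad\sum_n|\partial_Ta_n^0|=\operatorname{Tr}\big(|\operatorname{Im}U_0|\,\Sigma\mathcal E_0\big).
$$

The two bands contribute to $\langle\mathcal E_0\rangle_n$ with opposite signs. By (S14), mixing therefore slows a level down:

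$$
|\langle\mathcal E\rangle_n|\le\langle\Sigma\mathcal E_0\rangle_n-2g_0\,p_n(1-p_n)+C\delta .
$$

Multiply by $|\sin\varepsilon_n|$ and sum. The absolute value of Hermitian matrices is Lipschitz in Hilbert-Schmidt norm, so replacing $|\operatorname{Im}\tilde U|$ by $|\operatorname{Im}U_0|$ in the resulting trace costs $O(L\delta)$. We obtain

$$
2g_0\sum_n|\sin\varepsilon_n|\,p_n(1-p_n)\le\sum_n|D_n'|+CL\delta .
$$

Repeating Secs. IV B and IV C for $i\tilde U$ and $iU_0$ replaces the sine by a cosine. Adding the two bounds and using (S17) proves (S13).

### D. The charge

Thread a flux $\Phi$ through the ring, with phase $\Phi/L$ on each bond. The spatially averaged current $j=\partial_\Phi H|_{\Phi=0}$ has norm $O(1/L)$. We have $Q_n=\langle\psi_n|\mathcal J|\psi_n\rangle$, where

$$
\mathcal J=\frac1\omega\int_0^{2\pi}G(0,s)\,j(s)\,G(s,0)\,ds,\qquad\|\mathcal J\|\le CT/L .
$$

Relative to $P_{\rm in}$, the operator $\Pi(0)-P_{\rm in}$ has diagonal blocks $O(\omega^2)$ and off-diagonal blocks $O(\omega)$. Its expectation in $\psi_n$ is thus at most $C\omega^2+C\omega\sqrt{p_n(1-p_n)}$ in modulus.

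The part of $P_{\rm in}$ that is off-diagonal in the Floquet basis has squared Hilbert-Schmidt norm $LM$. The Cauchy-Schwarz inequality therefore gives

$$
|Q-\operatorname{Tr}(P_{\rm in}\mathcal J)|\le C/T+CT\sqrt M .
\tag{S18}
$$

The remaining trace is evaluated as in Refs. [1,2]. In Kato's frame, let $Z_1$ solve $H_+Z_1-Z_1H_-=-F_{+-}/\omega$. Then $Z-\omega Z_1$ has source $O(\omega^2)$, and Duhamel's formula makes it $O(\omega^2)$ on the real axis. Together with (S6), this gives

$$
G(s,0)P_{\rm in}G(0,s)=\Pi+\omega\Pi_1+O(\omega^2),
$$

where $\Pi_1$ is off-diagonal and $[H,\Pi_1]=i\partial_s\Pi$.

At zero flux $H$ is real, so $\operatorname{Tr}(\Pi j)=0$. Using $[j,\Pi]=-[H,\partial_\Phi\Pi]$, we find

$$
\operatorname{Tr}(P_{\rm in}\mathcal J)=Q_{\rm ad}(0)+O(\omega),\qquad Q_{\rm ad}(\Phi)=i\int_0^{2\pi}\operatorname{Tr}\big(\Pi[\partial_s\Pi,\partial_\Phi\Pi]\big)\,ds .
$$

The function $Q_{\rm ad}$ is $2\pi$-periodic. Its mean is the Chern number, which equals $1$ because the gap stays open as $V$ is scaled to zero. It is analytic and bounded for $|\operatorname{Im}\Phi|\le cL$, since such an imaginary flux changes $H$ only slightly and $\|\partial_\Phi\Pi\|\le C/L$. Its Fourier series then gives $Q_{\rm ad}(0)=1+O(e^{-cL})$.

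Insert this into (S18), integrate over $T$, and use (S13). The powers of $T_0$ are absorbed by enlarging $\epsilon$. This proves Theorem 2. ∎

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[3] L. Privitera, A. Russomanno, R. Citro, and G. E. Santoro, Phys. Rev. Lett. **120**, 106601 (2018).

[4] M. M. Wauters, A. Russomanno, R. Citro, G. E. Santoro, and L. Privitera, Phys. Rev. Lett. **123**, 266601 (2019).

[5] A. Grabarits, A. Takács, I. C. Fulga, and J. K. Asbóth, *Floquet-Anderson localization in the Thouless pump and how to avoid it*, arXiv:2309.12882.

[6] D. Vuina, D. M. Long, P. J. D. Crowley, and A. Chandran, *Absence of disordered Thouless pumps at finite frequency*, arXiv:2401.17395.

[7] A. M. Dykhne, Sov. Phys. JETP **14**, 941 (1962); J.-T. Hwang and P. Pechukas, J. Chem. Phys. **67**, 4640 (1977).

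[8] A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. **208**, 299 (1991).

[9] A. Joye and C.-E. Pfister, Commun. Math. Phys. **140**, 15 (1991); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Martinez, J. Math. Phys. **35**, 3889 (1994).

[10] D. W. Hone, R. Ketzmerick, and W. Kohn, Phys. Rev. A **56**, 4045 (1997); A. Russomanno and G. E. Santoro, arXiv:1707.04508.

[11] M. V. Berry, Proc. R. Soc. London A **429**, 61 (1990).

[12] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).
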